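\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title[Almost everywhere limits of Newman polynomials]{Almost everywhere limits of polynomials with coefficients $0$ and $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Newman polynomials, Littlewood polynomials, exponential sums, convergence in measure, pseudocontinuation}
\subjclass[2020]{42A05, 11L03, 30B10, 30B30, 41A29}

\begin{document}

\begin{abstract}
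We construct nonzero polynomials with coefficients $0$ and $1$ that converge to zero almost everywhere on the unit circle. We then describe all the almost everywhere limits of such polynomials, and of polynomials with coefficients $\pm1$. As a consequence, almost all the exponential sums of a set of residues can be arbitrarily small, and Szeg\H{o}'s theorem on power series with finitely many coefficients fails for pseudocontinuation.
\end{abstract}

\maketitle

\section{Introduction and main results}

A \emph{Newman polynomial} is a nonzero polynomial with coefficients in $\{0,1\}$, and a \emph{Littlewood polynomial} is one whose coefficients, up to its degree, all lie in $\{-1,1\}$. On the unit circle $\T$, Newman polynomials are the exponential sums
\[
S_A(z)=\sum_{a\in A}z^a
\]
of finite sets $A$ of nonnegative integers. Several classical theorems say that these polynomials cannot be small. By Jensen's formula their geometric mean on $\T$ is at least $1$, and hence so are their $L^p$ means for all $p>0$. The $L^1$ norm of $S_A$ is at least a constant times $\log \#A$, by the solution of Littlewood's conjecture \cite{Kon81,MPS81}. Borwein and Erd\'elyi proved that nonzero polynomials with coefficients in $\{-1,0,1\}$ cannot tend to zero uniformly on any arc \cite{BE97}, and the same holds for any finite set of coefficients \cite{BEL08}.

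None of these results controls the size of $S_A$ at a typical point. The distribution of $|S_A|$ was studied by Konyagin and Lev \cite{KL00} for sets of residues modulo a prime, where the issue is how many of the exponential sums of a set can be small. On the circle, Borodin and Konyagin \cite{BK18} constructed trigonometric polynomials with positive integer coefficients that converge to zero almost everywhere (see \cite{BS23} for the approximation problems behind this result). Their theorem puts no bound on the coefficients. This leaves the following question, which to our knowledge has remained open even for integer coefficients bounded by an arbitrary fixed constant.

\begin{question}\label{q:main}
Can a sequence of Newman polynomials converge to zero almost everywhere on $\T$?
\end{question}

The obvious candidates are products of lacunary factors, such as $\prod_{k<n}(1+z^{3^k})$. The logarithm of their modulus obeys a central limit theorem, so they are small on about one half of the circle and large on the other half. Nevertheless, the answer to Question \ref{q:main} is affirmative. Throughout, $m$ denotes normalized Lebesgue measure on $\T$.

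\begin{theorem}\label{t:small}
There is an absolute constant $C$ with the following property. For every $0<\eps\le 1/2$ there is a Newman polynomial $F$, with $F(0)=1$ and $\deg F\le\exp(\eps^{-C})$, such that
\[
m\{z\in\T:\ |F(z)|>e^{-1/\eps}\}\le\eps .
\]
In particular, some sequence of Newman polynomials converges to zero almost everywhere.
\end{theorem}

The bound on the degree is optimal apart from the value of $C$ (Remark \ref{r:sharp}). Moreover, zero is not special. Call a measurable function $g:\T\to\C$ \emph{symmetric} if $g(\bar z)=\overline{g(z)}$ almost everywhere. Polynomials with real coefficients are symmetric, and this turns out to be the only restriction on the possible limits.

\begin{theorem}\label{t:limits}
For a measurable function $g:\T\to\C$ the following are equivalent.
\begin{enumerate}
\item[i)] $g$ is symmetric.
\item[ii)] There are Newman polynomials $F_n$, $n\ge1$, such that $F_n$ has exactly $n$ terms and $F_n\to g$ almost everywhere.
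\item[iii)] There are Littlewood polynomials $L_n$, $n\geq 1$, such that $\deg L_n=n$ and $L_n\to g$ almost everywhere.
\end{enumerate}
\end{theorem}

Thus a Littlewood polynomial of large degree $n$ can be close to $0$ on nearly all of $\T$, although its $L^2$ norm is $\sqrt{n+1}$. This is the opposite extreme to the recently announced ultraflat Littlewood polynomials \cite{OAI26}. In the setting of Konyagin and Lev we obtain the following, for all moduli and essentially all cardinalities.

\begin{corollary}\label{c:residues}
For every $\eps>0$ there is $n_0$ such that, whenever $n_0\le n\le q-n_0$, there is a set $A\subset\Z/q\Z$ with $\#A=n$ and
\[
\Big|\sum_{a\in A}e^{2\pi i a\xi/q}\Big|\le\eps
\]
for all but at most $\eps q$ residues $\xi\in \Z/q\Z$.
\end{corollary}

Question \ref{q:main} also has a counterpart for power series. Let $f(z)=\sum_{n\ge0}a_nz^n$, where $a_n$ takes finitely many values. Szeg\H{o} \cite{Sze22} proved that if $f$ continues analytically across an arc of $\T$, then $(a_n)$ is eventually periodic and $f$ is rational. Duffin and Schaeffer \cite{DS45} only assumed that $f$ is bounded in a sector, and it is even enough that the $L^1$ means of $f$ over an arc stay bounded (see \cite[Section 5]{BrS11}). Breuer and Simon \cite{BrS11} pointed out the analogy with the theorems of Kotani \cite{Kot89} and Remling \cite{Rem11} on Jacobi matrices with finitely many entries. In those theorems a set of positive measure can replace the arc.

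For power series the corresponding notion is due to H.~S.~Shapiro. A meromorphic function on $\{|z|>1\}$ is a \emph{pseudocontinuation} of $f$ if the two functions have equal finite nontangential limits almost everywhere on $\T$ (see \cite{RS02}). By the Luzin--Privalov uniqueness theorem, each of the two functions determines the other. We show that Szeg\H{o}'s theorem does not extend to this setting, even though the boundary values agree on a set of full measure.

\begin{theorem}\label{t:szego}
Let $\alpha\ne\beta$ be complex numbers. There is a sequence $(a_n)_{n\in\Z}$ with values in $\{\alpha,\beta\}$ such that $f(z)=\sum_{n\ge0}a_nz^n$ is not rational, has finite nontangential limits almost everywhere on $\T$, and has the pseudocontinuation $-\sum_{n<0}a_nz^n$.
\end{theorem}

The proof of Theorem \ref{t:small} has two steps. We first show that a \emph{pure product} $\prod_i(1-z^{b_i})$, in the sense of Erd\H{o}s and Szekeres \cite{ES59}, can be small on most of the circle. The reason is that the generalized von Mangoldt functions are nonnegative. Such a product may have enormous coefficients. In the second step we dilate it and divide it by one binomial for each of its factors. The Chinese remainder theorem makes the quotient a Newman polynomial, and the logarithms of the divisors are so close to orthogonal that they hardly affect its size.

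Section \ref{s:small} states these two steps precisely and derives Theorem \ref{t:small} from them. They are proved in Section \ref{s:products}. In Section \ref{s:limits} we prove Theorem \ref{t:limits} and Corollary \ref{c:residues}, and we deduce Theorem \ref{t:szego} from a representation theorem for trigonometric series with coefficients $0$ and $1$. Section \ref{s:final} contains some remarks and questions.

\section{Newman polynomials that are small in measure}\label{s:small}

We write $\N=\{1,2,\dots\}$, $\|\cdot\|_2$ for the norm of $L^2(\T,m)$, and
\[
u(z)=\log|1-z|.
\]
We have $\|u\|_2<1$ (see Lemma \ref{l:cov}). For each $N\in\N$ the map $z\mapsto z^N$ preserves $m$, a fact that will be used without further mention.

Theorem \ref{t:small} rests on two propositions, whose proofs are postponed to Section \ref{s:products}. In the first one, the point is that the weights are nonnegative.

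\begin{proposition}\label{p:weights}
There is an absolute constant $C_0>0$ such that for every $0<\delta\le1/2$ there are a positive integer $J\le\delta^{-C_0}$ and numbers $\alpha_1,\dots,\alpha_J\in[0,\delta^{-C_0}]$ for which
\[
h(z)=\sum_{j=1}^J\alpha_j\,u(z^j)
\]
satisfies $h\le-1$ outside a set of measure at most $2\delta$.
\end{proposition}

The second one says that a pure product with $\ell$ factors can be imitated by a Newman polynomial, with an error of order $\sqrt\ell$ in the logarithm.

\begin{proposition}\label{p:crt}
Let $k_1,\dots,k_J$ be nonnegative integers and let $\ell=k_1+\dots+k_J$. There are a positive integer $Q\le(2^\ell J)^\ell$ and a Newman polynomial $F$, with $F(0)=1$ and $\deg F\le \ell JQ$, such that
\[
\Big\|\log|F(z)|-\sum_{j=1}^Jk_j\,u(z^{jQ})\Big\|_2^2\le2\ell .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:small}]
Put $\delta=\eps/3$ and take $J$, $\alpha_j$ and $h$ from Proposition \ref{p:weights}. Let
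\[
M=\lceil24\,\delta^{-2C_0-1}\rceil,\qquad k_j=\lfloor M\alpha_j\rfloor .
\]
Then $\ell=\sum_jk_j\le M\delta^{-2C_0}$. Let $Q$ and $F$ be given by Proposition \ref{p:crt}, and write
\[
\log|F(z)|=Mh(z^Q)+E(z).
\]
Since $|k_j-M\alpha_j|\le1$ and $\|u\|_2<1$, we have $\|E\|_2\le\sqrt{2\ell}+J$. Hence
\[
\|E\|_2^2\le4\ell+2J^2\le6M\delta^{-2C_0},
\]
and Chebyshev's inequality gives
\[
m\{|E|>M/2\}\le\frac{24\,\delta^{-2C_0}}{M}\le\delta .
\]
Also $h(z^Q)\le-1$ outside a set of measure at most $2\delta$. Therefore
\[
\log|F|\le-M/2\le-1/\eps
\]
outside a set of measure at most $3\delta=\eps$.

Both $\ell$ and $J$ are bounded by fixed powers of $1/\eps$. So is $\log\deg F$, because $\deg F\le\ell J(2^\ell J)^\ell$. The last assertion of the theorem follows by taking $\eps=2^{-k}$ and applying the Borel--Cantelli lemma.
\end{proof}

\begin{remark}\rm\label{r:sharp}
Let $F$ be a Newman polynomial with $n$ terms, and suppose that $|F|\le1/2$ outside a set of measure at most $\eps\le1/2$. Since $|F|\le n$ on $\T$, Jensen's formula gives
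\[
0\le\int_\T\log|F|\,dm\le\eps\log n-(1-\eps)\log2 .
\]
Thus $1+\deg F\ge n\ge2^{1/(2\eps)}$. The degree in Theorem \ref{t:small} must therefore be exponential in a power of $1/\eps$, even if $e^{-1/\eps}$ is replaced by $1/2$.
\end{remark}

\section{Pure products and their Newman divisors}\label{s:products}

\subsection{Preliminaries}
In $L^2(\T)$ we have the Fourier expansion
\begin{equation}\label{e:fourier}
u(z)=-\sum_{k\ge1}\frac{\re z^k}{k}.
\end{equation}
The functions $\re z^k$, $k\geq1$, are orthogonal and have squared norm $1/2$. This gives the following classical formula.

\begin{lemma}\label{l:cov}
Let $a,b\in\N$ and write $a/b=a'/b'$ in lowest terms. Then
\[
\int_\T u(z^a)\,u(z^b)\,dm=\frac{\pi^2}{12\,a'b'} .
\]
\end{lemma}

\begin{proof}
By \eqref{e:fourier} the integral is $\frac12\sum 1/(kl)$, where the sum is over the pairs $k,l\in\N$ with $ka=lb$. These are the pairs $(tb',ta')$ with $t\in\N$.
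\end{proof}

Let $\mu$ be the M\"obius function and let $*$ denote Dirichlet convolution. The generalized von Mangoldt functions are
\[
\Lambda_k=\mu*\log^k\qquad(k\ge0),
\]
where $\log^0$ is the constant function $1$. Thus $\Lambda_0$ is the indicator function of $\{1\}$, and $\Lambda_1=\Lambda$ is the usual von Mangoldt function. Multiplication by $\log$ is a derivation for $*$, and $\mu\log=-\mu*\Lambda$. This yields the well known recursion $\Lambda_{k+1}=\Lambda_k\log+\Lambda*\Lambda_k$ (see e.g. \cite[Chapter 1]{IK04}). By induction and M\"obius inversion,
\begin{equation}\label{e:mangoldt}
\Lambda_k\ge0\qquad\text{and}\qquad\sum_{j\mid n}\Lambda_k(j)=(\log n)^k .
\end{equation}

Finally, we need a bound for the series
\[
\Phi(s,z)=\sum_{n\ge1}n^{s-1}z^n\qquad(s\in\C,\ |z|<1),
\]
which is an entire function of $s$ for each $z$.

\begin{lemma}\label{l:phi}
There is an absolute constant $C_1\ge1$ such that $|\Phi(s,z)|\le C_1|1-z|^{-9}$ for $|s|\le8$ and $|z|<1$.
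\end{lemma}

\begin{proof}
Write $(1-z)^9\Phi(s,z)=\sum_{n\ge1}c_n(s)z^n$. The coefficients with $n\le9$ are bounded on $|s|\le8$. For $n\ge10$, the coefficient $c_n(s)$ is the ninth backward difference of $x\mapsto x^{s-1}$ at $n$. It is therefore an average of the ninth derivative of this function over $[n-9,n]$. For $|s|\le8$ and $x\geq 1$ that derivative is $O(x^{-2})$, with an absolute implied constant. Hence $\sum_n|c_n(s)|$ is bounded on $|s|\le8$.
\end{proof}

\subsection{Pure products that are small on most of the circle}
The function
\[
\Phi(4,z)=\sum_{n\ge1}n^3z^n=\frac{z(1+4z+z^2)}{(1-z)^4}
\]
is positive on the circle. Indeed, $(1-z)^4=z^2|1-z|^4$ for $z\in\T$, so
\begin{equation}\label{e:positive}
\Phi(4,z)=\frac{4+2\re z}{|1-z|^4}\ge\frac18\qquad(z\in\T\setminus\{1\}).
\end{equation}
Formally, $-\re\Phi(4,z)$ is a combination of the functions $u(z^j)$ with positive weights, but that series diverges. We replace $\Phi(4,z)$ by a Taylor polynomial in the variable $s$. This restores convergence and, by \eqref{e:mangoldt}, keeps the weights nonnegative.

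\begin{proof}[Proof of Proposition \ref{p:weights}]
Let $K$ be the least integer with $2^K\ge16C_1\delta^{-9}$, and define
\[
w(n)=\sum_{k=0}^K\frac{(4\log n)^k}{k!},\qquad
\lambda(n)=\sum_{k=0}^K\frac{4^k}{k!}\,\Lambda_k(n).
\]
By \eqref{e:mangoldt}, $\lambda\ge0$ and $\sum_{j\mid n}\lambda(j)=w(n)$. Writing $4\log n=16\cdot\frac14\log n$, we get
\begin{equation}\label{e:growth}
0\le\lambda(n)\le w(n)\le16^Kn^{1/4}.
\end{equation}
In particular, the function
\[
W(z)=\sum_{n\ge1}\frac{w(n)}{n}\,z^n
\]
belongs to the Hardy space $H^2$. So it has radial limits almost everywhere, and these agree with the sum of the series in $L^2(\T)$.

For fixed $|z|<1$, the number $W(z)$ is the value at $s=4$ of the Taylor polynomial of degree $K$ of $\Phi(\cdot,z)$ at $s=0$. By Lemma \ref{l:phi} and Cauchy's estimates on the circle $|s|=8$,
\[
|\Phi(4,z)-W(z)|\le\frac{C_1}{|1-z|^{9}}\sum_{k>K}\Big(\frac48\Big)^k=\frac{C_12^{-K}}{|1-z|^{9}} .
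\]
Taking radial limits and using \eqref{e:positive} and the choice of $K$, we obtain
\begin{equation}\label{e:W}
\re W(z)\ge\frac1{16}\quad\text{for almost every }z\in\T\text{ with }|1-z|\ge\delta .
\end{equation}
The arc of $\T$ where $|1-z|<\delta$ has measure at most $\delta$.

Now let $J=\lceil(2^{10}\,256^K/\delta)^2\rceil$ and
\[
h_0(z)=\sum_{j=1}^J\frac{\lambda(j)}{j}\,u(z^j).
\]
By \eqref{e:fourier},
\[
h_0(z)+\re W(z)=\sum_{n\ge1}\frac1n\Big(w(n)-\sum_{j\mid n,\ j\le J}\lambda(j)\Big)\re z^n
\]
in $L^2(\T)$. The expression in parentheses vanishes for $n\le J$, and it lies in $[0,w(n)]$ for all $n$. Hence, by \eqref{e:growth},
\[
\|h_0+\re W\|_2^2\le\frac{256^K}{2}\sum_{n>J}n^{-3/2}\le256^KJ^{-1/2}\le2^{-10}\delta .
\]
By Chebyshev's inequality, $|h_0+\re W|\le1/32$ outside a set of measure at most $\delta$. Together with \eqref{e:W}, this shows that $h_0\le-1/32$ outside a set of measure at most $2\delta$.

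We take $\alpha_j=32\lambda(j)/j$, so that $h=32h_0$. By \eqref{e:growth}, $0\le\alpha_j\le32\cdot16^K$. Since $2^K\le32C_1\delta^{-9}$ and $\delta\le1/2$, both $J$ and the $\alpha_j$ are bounded by a fixed power of $1/\delta$.
\end{proof}

\subsection{From pure products to Newman polynomials}
The polynomial that we use is a product of geometric sums whose exponents form a complete residue system. Such products are familiar from tilings of the integers (see e.g. \cite{CM99}). Here we exploit the freedom to choose their numerators at will.

\begin{proof}[Proof of Proposition \ref{p:crt}]
If $\ell=0$, take $Q=1$ and $F=1$. Otherwise, let $b_1,\dots,b_\ell$ be a list in which each $j\in\{1,\dots,J\}$ appears $k_j$ times. Let $p_1<\dots<p_\ell$ be the first $\ell$ primes larger than $J$, and set
\[
Q=p_1\cdots p_\ell,\qquad a_i=\frac{b_iQ}{p_i}.
\]
Bertrand's postulate gives $p_i\le2^iJ$, so $Q\le(2^\ell J)^\ell$. Since $b_i\le J<p_i$, we have
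\begin{equation}\label{e:div}
p_i\nmid a_i\qquad\text{and}\qquad p_i\mid a_j\quad\text{for }j\ne i .
\end{equation}
Define
\[
F(z)=\prod_{i=1}^\ell\frac{1-z^{b_iQ}}{1-z^{a_i}}=\prod_{i=1}^\ell\big(1+z^{a_i}+\dots+z^{(p_i-1)a_i}\big).
\]
Clearly $F(0)=1$ and $\deg F\le\ell JQ$. The exponents obtained by expanding the last product are the sums $\sum_ir_ia_i$ with $0\le r_i<p_i$. By \eqref{e:div}, the residue of such a sum modulo $p_i$ determines $r_i$. So the exponents are distinct and $F$ is a Newman polynomial.

Almost everywhere on $\T$,
\[
\log|F(z)|-\sum_{j=1}^Jk_j\,u(z^{jQ})=-\sum_{i=1}^\ell u(z^{a_i}).
\]
Let $i\ne j$. By \eqref{e:div}, when $a_i/a_j$ is written in lowest terms, its numerator is divisible by $p_j$ and its denominator by $p_i$. Thus Lemma \ref{l:cov} gives
\[
\int_\T u(z^{a_i})\,u(z^{a_j})\,dm\le\frac1{p_ip_j}.
\]
Each diagonal term is less than $1$. By the Cauchy--Schwarz inequality,
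\[
\Big\|\sum_{i=1}^\ell u(z^{a_i})\Big\|_2^2\le\ell+\Big(\sum_{i=1}^\ell\frac1{p_i}\Big)^2\le\ell+\ell\sum_{n\ge2}\frac1{n^2}\le2\ell .\qedhere
\]
\end{proof}

\section{Limits of polynomials and power series}\label{s:limits}

We use the notation $S_A(z)=\sum_{a\in A}z^a$ for every finite set $A\subset\Z$. For a measurable function $g:\T\to\C$ let
\[
\|g\|_0=\inf\{t>0:\ m\{|g|>t\}\le t\}.
\]
This quantity is subadditive and defines convergence in measure. It does not change when $g(z)$ is replaced by $g(z^N)$, and $\|Pg\|_0\le\max(1,\|P\|_\infty)\|g\|_0$ for bounded $P$. By the Borel--Cantelli lemma, $\sum_k\|g_k\|_0<\infty$ implies that $g_k\to0$ almost everywhere.

\subsection{Limits of Newman and Littlewood polynomials}
The first lemma is a version of a classical rounding argument, which goes back to Kakeya and Fekete (see \cite{Fer80}).

\begin{lemma}\label{l:integer}
Every symmetric function is a limit in measure of elements of $\Z[z,z^{-1}]$.
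\end{lemma}

\begin{proof}
A bounded symmetric function has real Fourier coefficients. By truncation, every symmetric function is therefore a limit in measure of elements of $\R[z,z^{-1}]$.

Let $g$ be symmetric and let $0<\eps\le1/2$. By Theorem \ref{t:small} there is a Newman polynomial $F$ with $|F|\le1/2$ on a set $G$ of measure at least $1-\eps$. It is monic of degree $D\ge1$. Choose $k$ with $D2^{1-k}\le\eps$. Since $g/F^k$ is symmetric and $F^k$ is bounded, there are $N\geq 0$ and $R\in\R[z]$ with
\[
\|z^{-N}RF^k-g\|_0\le\eps .
\]
Repeated division by $F$ gives a finite expansion $R=\sum_{j\ge0}r_jF^j$, where $r_j\in\R[z]$ and $\deg r_j<D$. Replace each coefficient of each $r_j$ by its integer part, and call the resulting polynomial $\widetilde R$. Then $\widetilde R\in\Z[z]$, and on $G$ we have
\[
|RF^k-\widetilde RF^k|\le D\sum_{j\ge k}2^{-j}\le\eps .
\]
Hence $\|z^{-N}\widetilde RF^k-g\|_0\le2\eps$.
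\end{proof}

To pass from integer coefficients to coefficients $0$ and $1$ we use products of the form $P(z)R(z^N)$ with $N$ large. This is a standard device in the theory of Menshov-type representations (see \cite{KO01}).

\begin{proposition}\label{p:dense}
Let $g$ be symmetric, $\eps>0$ and $N_0\in\N$. There is a nonempty finite set $A$ of integers larger than $N_0$ such that $\|S_A-g\|_0<\eps$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the set of measurable functions $g$ for which the conclusion holds for all $\eps$ and $N_0$. It is closed for convergence in measure, and it is stable under multiplication by $z^k$ for $k\in\Z$. It is also stable under addition, because the set for the second summand can be chosen to the right of the set for the first.

By Theorem \ref{t:small} there are nonconstant Newman polynomials $F$ with $F(0)=1$ and $\|F\|_0$ arbitrarily small. For $N>N_0$, the polynomial $F(z^N)-1$ is a Newman polynomial whose exponents exceed $N_0$, and its distance to $-1$ is $\|F\|_0$. Hence $-1\in\mathcal C$.

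Next, let $A\subset \N$ be finite and nonempty, and let $N>\max(N_0,\max A)$. Then $S_A(z)(F(z^N)-1)$ is a Newman polynomial whose exponents exceed $N_0$, and its distance to $-S_A$ is at most $\#A\cdot\|F\|_0$. So $-S_A\in\mathcal C$. Letting $S_A$ tend to $-1$ in measure, we find that $1\in\mathcal C$.

Thus $\mathcal C$ contains $\Z[z,z^{-1}]$, and Lemma \ref{l:integer} finishes the proof.
\end{proof}

The exact number of terms, or the exact degree, will be adjusted by means of the identity
\begin{equation}\label{e:dirichlet}
\sum_{j=0}^kz^j=\frac1{1-z}+\frac{z^k}{1-\bar z}\qquad(z\in\T\setminus\{1\}).
\end{equation}
Each of the two fractions can be cancelled by a fixed exponential sum placed near the corresponding end of the interval $[0,k]$.

\begin{lemma}\label{l:ends}
Let $B\subset\N$ be finite, let $k\ge0$, and put
\[
B^{(k)}=(-B)\cup\{0,1,\dots,k\}\cup(k+B).
\]
Then $\#B^{(k)}=k+1+2\#B$, and
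\[
|S_{B^{(k)}}(z)|\le2\,\Big|S_B(z)+\frac1{1-\bar z}\Big|\qquad(z\in\T\setminus\{1\}).
\]
\end{lemma}

\begin{proof}
The three sets are disjoint. If $v(z)=S_B(z)+(1-\bar z)^{-1}$, then \eqref{e:dirichlet} gives $S_{B^{(k)}}(z)=\overline{v(z)}+z^kv(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limits}]
An almost everywhere limit of polynomials with real coefficients is symmetric, so each of ii) and iii) implies i). Assume now that $g$ is symmetric.

\emph{Proof of} ii). Fix $r\in\N$. By Proposition \ref{p:dense} there are nonempty finite sets $A,B\subset\N$ such that the function
\[
e_r(z)=|S_A(z)-g(z)|+2\,\Big|S_B(z)+\frac1{1-\bar z}\Big|
\]
satisfies $\|e_r\|_0\le2^{-r}$. Let $t>\max A+\max B$. For each $k\ge0$, the polynomial $S_A+z^tS_{B^{(k)}}$ is a Newman polynomial with $\#A+2\#B+k+1$ terms. By Lemma \ref{l:ends} it differs from $g$ by at most $e_r$ at every point of $\T\setminus\{1\}$.

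So there is $n_r$ such that, for every $n\ge n_r$, some Newman polynomial with $n$ terms is within $e_r$ of $g$ pointwise on $\T\setminus\{1\}$. We may assume that $(n_r)$ is strictly increasing. We take $F_n$ to be this polynomial for $n_r\le n<n_{r+1}$, and we choose $F_n$ arbitrarily for $n<n_1$. Since $e_r\to0$ almost everywhere, $F_n\to g$ almost everywhere.

\emph{Proof of} iii). This time choose $A,B\subset\N$ so that
\[
e_r(z)=\Big|\frac1{1-z}-g(z)-2S_A(z)\Big|+\Big|\frac1{1-z}-2S_B(z)\Big|
\]
satisfies $\|e_r\|_0\le2^{-r}$. For $n>\max A+\max B$, the sets $A$ and $n-B$ are disjoint subsets of $\{0,\dots,n\}$. Hence
\[
L(z)=\sum_{j=0}^nz^j-2S_A(z)-2S_{n-B}(z)
\]
is a Littlewood polynomial of degree $n$. On $\T$ we have $S_{n-B}=z^n\overline{S_B}$, so \eqref{e:dirichlet} gives $|L-g|\le e_r$ on $\T\setminus\{1\}$. We conclude as in ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:residues}]
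By Proposition \ref{p:dense} there is a nonempty finite set $B\subset\N$ such that
\[
U=\{1\}\cup\Big\{z\in\T\setminus\{1\}:\ \Big|S_B(z)+\frac1{1-\bar z}\Big|>\frac\eps2\Big\}
\]
has measure at most $\eps/2$. After multiplying by $|1-z|$ and squaring, we see that $U$ is the set where a certain real trigonometric polynomial is positive. So $U$ is a finite union of arcs. It follows that there is $n_0>2\max B$ such that $U$ contains at most $\eps q$ of the $q$-th roots of unity whenever $q\ge n_0$.

Let $n_0\le n\le q-n_0$ and put $k=n-1-2\#B\ge0$. The set $B^{(k)}$ has $n$ elements and lies in an interval of $k+1+2\max B\le q$ consecutive integers. Its image $A$ in $\Z/q\Z$ therefore has $n$ elements. By Lemma \ref{l:ends}, the exponential sum of $A$ at $\xi$ has modulus at most $\eps$ whenever $e^{2\pi i\xi/q}\notin U$.
\end{proof}

\subsection{Power series with two coefficients}
Luzin proved that every almost everywhere finite measurable function is the Abel sum, almost everywhere, of a trigonometric series, and Menshov replaced Abel summability by convergence (see \cite{Bar64}). By the Cantor--Lebesgue theorem, a series with infinitely many coefficients equal to $1$ cannot converge on a set of positive measure. Luzin's theorem, in contrast, survives for coefficients $0$ and $1$.

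\begin{theorem}\label{t:luzin}
Let $g$ be symmetric. There is a set $\Gamma\subset\Z\setminus\{0\}$ of density zero, with $\Gamma\cap\N$ infinite, such that the functions
\[
f_+(z)=\sum_{\gamma\in\Gamma,\ \gamma>0}z^\gamma\quad(|z|<1),\qquad
f_-(z)=\sum_{\gamma\in\Gamma,\ \gamma<0}z^\gamma\quad(|z|>1)
\]
have finite nontangential limits almost everywhere on $\T$, and these limits satisfy $f_++f_-=g$ almost everywhere.
\end{theorem}

The proof arranges for the remainders to decay like the partial products of a Riesz product. The following estimate then converts smallness on the circle into nontangential smallness.

\begin{lemma}\label{l:stolz}
Let $P$ be a Newman polynomial of degree at most $d$, and let $t\in\N$, $\zeta\in\T$ and $\kappa\ge1$. If $|z|\le1$ and $|z-\zeta|\le\kappa(1-|z|)$, then
\[
|z^tP(z)|\le|P(\zeta)|+\frac{\kappa d^2}{t}.
\]
\end{lemma}

\begin{proof}
On the closed unit disc $|P'|\le d^2$, so $|P(z)|\le|P(\zeta)|+\kappa d^2(1-|z|)$. It remains to note that $(1-r)r^t\le1/t$ for $0\le r\le1$.
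\end{proof}

\begin{proof}[Proof of Theorem \ref{t:luzin}]
Since $\int_\T(1-\re z)\,dm=1$, the strict Cauchy--Schwarz inequality gives
\[
\rho:=\int_\T(1-\re z)^{1/2}\,dm<1 .
\]
We will use Fej\'er's lemma: if $\varphi\in L^1(\T)$ and $\psi\in C(\T)$, then
\[
\int_\T\varphi(z)\psi(z^N)\,dm\longrightarrow\int_\T\varphi\,dm\int_\T\psi\,dm\qquad(N\to\infty).
\]

\textbf{Step 1: the construction.}
We define finite sets $\emptyset=\Gamma_0\subset\Gamma_1\subset\cdots$ and write $R_k=g-S_{\Gamma_k}$. Suppose that $\Gamma_{k-1}$ is given. As $R_{k-1}$ is symmetric, Proposition \ref{p:dense} provides a nonempty finite set $A_k\subset\N$ such that
\[
G_k=\{z\in\T:\ |R_{k-1}(z)-2S_{A_k}(z)|\le4^{-k}\}
\]
has measure at least $1-4^{-k}$. Note that $R_{k-1}$ is bounded on $G_k$. Put $d_k=\max A_k$ and $G_{j,k}=G_j\cap\dots\cap G_k$ for $1\le j\le k$. Choose an integer $N_k$ so large that $t_k=N_k-d_k$ satisfies
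\begin{equation}\label{e:large}
t_k\ge2^kd_k^2,\qquad t_k\ge k\,(\#\Gamma_{k-1}+2\#A_k),\qquad \Gamma_{k-1}\subset(-t_k,t_k),
\end{equation}
and that, for each $j=1,\dots,k$,
\begin{equation}\label{e:fejer}
\int_{G_{j,k}}|R_{k-1}|^{1/2}(1-\re z^{N_k})^{1/2}\,dm\le\rho\int_{G_{j,k}}|R_{k-1}|^{1/2}\,dm+2^{-k}.
\end{equation}
The last requirement can be met by Fej\'er's lemma. Set
\[
\Gamma_k=\Gamma_{k-1}\cup(A_k+N_k)\cup(A_k-N_k).
\]
The elements of $A_k+N_k$ are at least $t_k$ and those of $A_k-N_k$ are at most $-t_k$, so the union is disjoint.

Let $\Gamma=\bigcup_k\Gamma_k$. Then $0\notin\Gamma$ and $\Gamma\cap\N$ is infinite. The sequence $(t_k)$ is strictly increasing, and for $t_k\le x<t_{k+1}$ we have $\#(\Gamma\cap[-x,x])\le\#\Gamma_k\le x/k$ by \eqref{e:large}. So $\Gamma$ has density zero.

\textbf{Step 2: the remainders are summable.}
On $\T$,
\begin{align*}
R_k&=R_{k-1}-2S_{A_k}\re z^{N_k}\\
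&=R_{k-1}(1-\re z^{N_k})+(R_{k-1}-2S_{A_k})\re z^{N_k}.
\end{align*}
Thus on $G_k$ we have
\[
|R_k|^{1/2}\le|R_{k-1}|^{1/2}(1-\re z^{N_k})^{1/2}+2^{-k}.
\]
Fix $j$. For $k\ge j$ the integrals $I_k=\int_{G_{j,k}}|R_k|^{1/2}\,dm$ are finite, and \eqref{e:fejer} gives
\[
I_k\le\rho I_{k-1}+2^{1-k}\qquad(k>j).
\]
Hence $\sum_{k\geq j}I_k<\infty$, and so $\sum_k|R_k|^{1/2}<\infty$ almost everywhere on $\bigcap_{k\ge j}G_k$. By the Borel--Cantelli lemma, almost every point lies in one of these intersections. Since $2|S_{A_k}|\le|R_{k-1}|+4^{-k}$ on $G_k$, we conclude that for almost every $\zeta\in\T$,
\begin{equation}\label{e:summable}
R_k(\zeta)\to0\qquad\text{and}\qquad\sum_{k\ge1}|S_{A_k}(\zeta)|<\infty .
\end{equation}

\textbf{Step 3: nontangential limits.}
Fix $\zeta$ satisfying \eqref{e:summable}, and fix $\kappa\ge1$. We have $f_+(z)=\sum_kz^{N_k}S_{A_k}(z)$. On the set
\[
\{z:\ |z|\le1,\ |z-\zeta|\le\kappa(1-|z|)\},
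\]
which contains $\zeta$, the $k$-th term is bounded by $|S_{A_k}(\zeta)|+\kappa2^{-k}$. This follows from Lemma \ref{l:stolz} and \eqref{e:large}. The series therefore converges uniformly on that set. As $\kappa$ is arbitrary, $f_+$ has the nontangential limit $\sum_k\zeta^{N_k}S_{A_k}(\zeta)$ at $\zeta$.

For $0<|z|<1$ we have $f_-(1/z)=\sum_kz^{t_k}P_k(z)$, where $P_k(z)=z^{d_k}S_{A_k}(1/z)$. Each $P_k$ is a Newman polynomial of degree less than $d_k$, and $|P_k(\bar\zeta)|=|S_{A_k}(\zeta)|$. The same argument, applied at $\bar\zeta$, shows that $f_-$ has the nontangential limit $\sum_k\zeta^{-N_k}S_{A_k}(\zeta)$ at $\zeta$.

The sum of the two limits is $\lim_kS_{\Gamma_k}(\zeta)$, which equals $g(\zeta)$ by \eqref{e:summable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:szego}]
Apply Theorem \ref{t:luzin} with $g=0$. Let $a_n=\beta$ for $n\in\Gamma$ and $a_n=\alpha$ otherwise. Then
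\begin{align*}
\sum_{n\ge0}a_nz^n&=\frac{\alpha}{1-z}+(\beta-\alpha)f_+(z)&&(|z|<1),\\
-\sum_{n<0}a_nz^n&=\frac{\alpha}{1-z}-(\beta-\alpha)f_-(z)&&(|z|>1).
\end{align*}
These two functions have equal finite nontangential limits almost everywhere.

The set $\Gamma\cap\N$ is infinite and has density zero, so $(a_n)_{n\ge0}$ is not eventually periodic. The coefficients of a rational function eventually satisfy a linear recurrence, and a finitely valued solution of such a recurrence is eventually periodic by the pigeonhole principle. Hence $f$ is not rational.
\end{proof}

\section{Final comments}\label{s:final}

The exceptional sets in our results are necessarily large in the topological sense. The set where the polynomial of Theorem \ref{t:small} exceeds $e^{-1/\eps}$ meets any given arc once $\eps$ is small enough, by \cite{BE97}. For the function $f$ of Theorem \ref{t:szego}, the sets
\[
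\Big\{\zeta\in\T:\ \sup_{0<r<1}|f(r\zeta)|\le M\Big\}
\]
are closed, and they have empty interior by the theorem of Duffin and Schaeffer. So $f$ is radially unbounded at a residual set of points.

We have made no attempt to optimize the constant $C$ in Theorem \ref{t:small}. Our proof loses a power of $1/\eps$ in each of its two steps, and we do not know whether the lower bound of Remark \ref{r:sharp} gives the right order.

\begin{question}
Is there, for every small $\eps>0$, a Newman polynomial with $\exp(O(1/\eps))$ terms whose modulus is at most $1/2$ outside a set of measure $\eps$?
\end{question}

D.~G.~Cantor \cite{Can63} proved that a power series with integer coefficients that belongs to the Nevanlinna class is rational. Theorem \ref{t:szego} shows that the existence of nontangential limits almost everywhere is not a substitute for this hypothesis, even for coefficients $0$ and $1$. It is not clear to us where the transition takes place.

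\begin{question}
Let $0<p<1$. Is there a nonrational power series $f$ with coefficients $0$ and $1$ such that
\[
\sup_{0<r<1}\int_\T\big(\log^+|f(r\zeta)|\big)^p\,dm(\zeta)<\infty\,?
\]
\end{question}

\end{document}
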